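\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[Long time behaviour by a logarithmic entropy]{Long time behaviour of viscous scalar conservation laws by a logarithmic entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of A.-L. Dalibard on the conservation law $\p_t u+\dv_y A(y,u)-\Delta_y u=0$ with a flux periodic in $y$. On the torus, the solution with arbitrary bounded initial data converges uniformly to the stationary solution with the same mean. On the line, standing shocks are stable in $L^1$ for data lying between their end states. Both convergence results come from one entropy inequality combined with Poincar\'e's inequality. We use no Harnack inequality, no De Giorgi--Nash--Moser estimate and no compactness of trajectories.
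\end{abstract}

\maketitle

\section{Introduction}

We study the limit as $t\to\infty$ of the solution of
\begin{equation}\label{eq:main}
\begin{aligned}
&\p_t u+\dv_y A(y,u)-\Delta_y u=0,\quad t>0,\ y\in Q,\\
&u_{|t=0}=u_0\in L^\infty(Q).
\end{aligned}
\end{equation}
The domain $Q$ is the torus $\T^N=\R^N/\Z^N$ or the line $\R$ (in which case $N=1$), and $A\in W^{1,\infty}_{\rm loc}(\T^N\times\R)^N$. Solutions are distributional, belong to $\mathcal C([0,\infty),L^1_{\rm loc}(Q))$, and are bounded on $[0,T]\times Q$ for every $T$.

On the torus, convergence to a stationary state was first proved in \cite{D07}, for data trapped between two stationary solutions. The main theorem of Dalibard's paper \cite{D} removes this restriction. Its proof obtains $L^q$ bounds by induction on $q$, and then $L^\infty$ and H\"older bounds from the regularity theory of \cite{LSU}. It treats data with a one-sided stationary bound by Harnack's inequality, and reaches general data by comparison. The same paper proves the stability of standing shocks on the line by the method of Osher and Ralston \cite{OR} (see also \cite{Serre}), which combines compactness, LaSalle's principle and, again, Harnack's inequality. Dalibard and Kang \cite{DK} extended that method to planar shocks. For related equations, Shirikyan \cite{Sh} and Djurdjevac and Shirikyan \cite{DS1,DS2} go more directly from uniform bounds to a strict $L^1$ contraction, still through Harnack's inequality. The stability of periodic states in $L^1$ of the whole space, left open in \cite{D}, is the subject of \cite{LB,D11} and is not considered here.

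Our purpose is to prove both theorems of \cite{D} by elementary means. The difference $w$ between the solution and its expected limit has zero mass and solves a linear equation
\begin{equation}\label{eq:lin}
\p_t w+\dv_y(bw)-\Delta_y w=0.
\end{equation}
Testing \eqref{eq:lin} with $w/(\e+|w|)$ shows that the Dirichlet integral of
$$
\sgn(w)\log\left(1+|w|/\e\right)
$$
is bounded on average over long times, independently of $\e$. If $w$ did not tend to zero, this function would be of order $\log(1/\e)$ on one set and of order $-\log(1/\e)$ on another, both of measure bounded below. This contradicts Poincar\'e's inequality. On the torus the argument needs only $L^2$ bounds on $w$ and $b$, so no $L^\infty$ bound has to be proved beforehand.

Logarithmic estimates go back to Nash \cite{Nash} and Moser \cite{Moser}. The test function above, with the limit $\e\to0$, is borrowed from the proof of the comparison principle for elliptic equations in divergence form \cite[Theorem 10.7]{GT}; see \cite{BOP} for parabolic equations with non-coercive drifts. Our contribution is to use it on a time average, where it replaces both the Harnack inequality and the dynamical systems argument. The energy computation that opens Section \ref{sec:bounds} and the ODE arguments that open Section \ref{sec:shock} follow \cite{D}. They are proved here in full.

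We write $\|\cdot\|_q$ for the norm of $L^q(Q)$, $\mean{f}=\int_{\T^N}f$, and $f_\pm=\max(\pm f,0)$. The space $L^1_0(Q)$ consists of the integrable functions with integral zero.

\section{Main results}

We first list the classical facts that we use. Let $S_tu_0$ denote the solution of \eqref{eq:main}. The following properties hold (see \cite{Serre}):
\begin{itemize}
\item \textbf{Comparison:} $f\le g$ implies $S_tf\le S_tg$.
\item \textbf{Contraction and conservation:} if $f-g\in L^1(Q)$, then
$$
\|S_tf-S_tg\|_1\le\|f-g\|_1,\qquad \int_Q(S_tf-S_tg)=\int_Q(f-g).
$$
Adding the two relations gives $\|(S_tf-S_tg)_+\|_1\le\|(f-g)_+\|_1$.
\end{itemize}

We also need two facts about the heat equation. Let $\p_tz+\dv F-\Delta z=0$, with $z$ and $F$ in $L^\infty([0,T],L^1\cap L^\infty(Q))$. Then $z\in L^2([0,T],H^1)$ and $\p_tz\in L^2([0,T],H^{-1})$. Hence, for $\theta\in W^{1,\infty}(Q)$ and $\eta\in\mathcal C^2(\R)$ with $\eta(0)=\eta'(0)=0$,
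\begin{equation}\label{eq:chain}
\frac{d}{dt}\int_Q\theta\,\eta(z)=\int_Q(F-\nabla z)\cdot\nabla\big(\theta\,\eta'(z)\big).
\end{equation}
Moreover, on $\T^N$ one has $\|\nabla e^{s\Delta}f\|_\infty\le Cs^{-\frac12-\frac N{2r}}\|f\|_r$ for $0<s\le1$. This power of $s$ is integrable when $r>N$, and Duhamel's formula then gives
\begin{equation}\label{eq:duhamel}
\|z(t+\tau)\|_\infty\le\|e^{\tau\Delta}z(t)\|_\infty+C_r\sup_{t\le s\le t+\tau}\|F(s)\|_r,\qquad 0<\tau\le 1.
\end{equation}

\subsection{Stability of stationary solutions on the torus}

We consider fluxes such that, for almost every $(y,s)$,
\begin{equation}\label{hyp:growth}
|\p_sA(y,s)|\le C_0(1+|s|^m),\qquad |(\dv_yA)(y,s)|\le C_0(1+|s|^n),
\end{equation}
where $m,n\ge0$. The following result of \cite{D06}, quoted in \cite[Proposition 2.1]{D}, defines the limit states. It plays no other role below.

\begin{prop}\label{prop:cell}
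Assume \eqref{hyp:growth}, with $n<\frac{N+2}{N-2}$ if $N\ge3$. Assume also that $m=0$, or that $n<1$, or that $n<\min(2,1+\frac2N)$ and $\dv_yA(\cdot,p_0)=0$ for some $p_0$. Then for each $p\in\R$, equation \eqref{eq:main} has exactly one stationary solution $v(\cdot,p)\in H^1(\T^N)$ with mean $p$, and this solution is bounded.
\end{prop}

Our main result is the following.

\begin{thm}\label{thm:per}
Assume \eqref{hyp:growth} for some $m\ge0$ and some $0\le n<1+\frac2N$. Let $u_0\in L^\infty(\T^N)$, and let $v\in L^\infty(\T^N)$ be a stationary solution of \eqref{eq:main} with $\mean{v}=\mean{u_0}$. Then
$$
\lim_{t\to\infty}\|S_tu_0-v\|_{L^\infty(\T^N)}=0.
$$
\end{thm}

\begin{rem}
This contains \cite[Theorem 2.1]{D}. There the flux satisfies the hypotheses of Proposition \ref{prop:cell}, so that $v=v(\cdot,\mean{u_0})$ exists and the first bound in \eqref{hyp:growth} holds. It is further assumed that, for some $n'<1+\frac2N$ and locally uniformly in $s_0$,
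$$
|(\dv_yA)(y,s_0+s)-(\dv_yA)(y,s_0)|\le C(|s|+|s|^{n'}).
$$
Fixing $s_0$ gives the second bound in \eqref{hyp:growth}, with $n=\max(1,n')$. The analogous assumption on $\p_sA$ made in \cite{D} is not needed.
\end{rem}

\subsection{Stability of standing shocks on the line}

Let $Q=\R$, and let $v_l,v_r$ be bounded $1$-periodic stationary solutions with means $p_l\ne p_r$. We call $v_-$ the one with the smaller mean and $v_+$ the other. A \emph{standing shock} connecting $v_l$ to $v_r$ is a bounded stationary solution $U$ such that $U-v_l\to0$ at $-\infty$ and $U-v_r\to0$ at $+\infty$.

\begin{thm}\label{thm:shock}
Let $U$ be a standing shock connecting $v_l$ to $v_r$, and let $u_0\in U+L^1(\R)$ satisfy $v_-\le u_0\le v_+$. Then there is a standing shock $V$ connecting $v_l$ to $v_r$ such that $u_0\in V+L^1_0(\R)$, and
$$
\lim_{t\to\infty}\|S_tu_0-V\|_{L^1(\R)}=0.
$$
\end{thm}

This contains \cite[Theorem 2.2]{D}. Once $U$ is given, the growth, Rankine--Hugoniot and Oleinik conditions listed there need not be assumed.

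The paper is arranged as follows. Section \ref{sec:bounds} gives $L^q$ bounds on the torus, and Section \ref{sec:log} proves the decay lemma for equation \eqref{eq:lin}. Theorem \ref{thm:per} is deduced in Section \ref{sec:per} and Theorem \ref{thm:shock} in Section \ref{sec:shock}.

\section{Time-uniform bounds in $L^q$}\label{sec:bounds}

\begin{lem}\label{lem:Lq}
Under the assumptions of Theorem \ref{thm:per}, the function $u(t)=S_tu_0$ satisfies $\sup_{t\ge0}\|u(t)\|_q<\infty$ for every $q\in[2,\infty)$.
\end{lem}

\begin{proof}
All constants are independent of $t$. Set
$$
Y=\int|u|^q,\qquad D=\int|u|^{q-2}|\nabla u|^2,\qquad X=\int|u|^{q+\frac2N}.
$$

\noindent\emph{First step. An energy inequality.}
Let $B(y,s)=\int_0^s|\sigma|^{q-2}A(y,\sigma)\,d\sigma$. The divergence of $y\mapsto B(y,u(t,y))$ has integral zero, so by \eqref{hyp:growth},
$$
\int|u|^{q-2}A(y,u)\cdot\nabla u=-\int(\dv_yB)(y,u)\le C\int\big(1+|u|^{q+n-1}\big).
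$$
(If $A$ is not smooth in $y$, mollify it in that variable, which preserves \eqref{hyp:growth}, and pass to the limit in the resulting inequality.) Hence \eqref{eq:chain}, with $\theta=1$ and $\eta(s)=|s|^q$, gives
\begin{equation}\label{eq:energy}
Y'+q(q-1)D\le C\int\big(1+|u|^{q+n-1}\big).
\end{equation}

\noindent\emph{Second step. Interpolation with the $L^1$ norm.}
Let $g=|u|^{q+\frac1N}$. We apply in turn H\"older's inequality, the embedding $W^{1,1}(\T^N)\subset L^{\frac N{N-1}}(\T^N)$ (into $L^\infty$ if $N=1$), and the Cauchy--Schwarz inequality:
$$
X\le\|u\|_1^{\frac1N}\|g\|_{\frac N{N-1}}\le C\|u\|_1^{\frac1N}\big(\|\nabla g\|_1+\|g\|_1\big)\le C\|u\|_1^{\frac1N}X^{\frac12}(D+Y)^{\frac12}.
$$
Therefore
\begin{equation}\label{eq:GN}
X\le C\|u\|_1^{\frac2N}(D+Y).
\end{equation}
By contraction, $\|u(t)\|_1\le\|u_0-v\|_1+\|v\|_1$. Thus $D\ge cX-Y$ for some $c>0$, and \eqref{eq:energy} becomes
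$$
Y'+Y\le\int\Big[C\big(1+|u|^q+|u|^{q+n-1}\big)-c|u|^{q+\frac2N}\Big].
$$
Since $n-1<\frac2N$, the integrand is bounded above by a constant $C'$. Hence $Y(t)\le\max(Y(0),C')$.
\end{proof}

\begin{rem}
Global existence, which is part of our setting as it is in \cite{D}, also follows. Picard iteration gives a solution for as long as it stays bounded. On that time interval Lemma \ref{lem:Lq} bounds $F=A(y,u)$ in every $L^r$ with $r<\infty$, so \eqref{eq:duhamel} excludes blow-up. In Theorem \ref{thm:shock}, blow-up is excluded by comparison with $v_\pm$.
\end{rem}

\section{Decay of perturbations with zero mass}\label{sec:log}

\begin{lem}\label{lem:decay}
Let $w$ solve \eqref{eq:lin}, with $w$ and $b$ bounded on $[0,T]\times Q$ for every $T$. Assume that $w(t)\in L^1_0(Q)$, that $\|w(t)\|_1$ is non-increasing, and that $M:=\sup_t\|w(t)\|_2<\infty$. Assume also one of the following:
\begin{enumerate}
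\item[\bf(a)] $Q=\T^N$ and $\beta:=\sup_t\|b(t)\|_2<\infty$;
\item[\bf(b)] $Q=\R$, $\beta:=\sup_t\|b(t)\|_\infty<\infty$, and $\displaystyle\lim_{R\to\infty}\sup_t\int_{|y|>R}|w(t)|=0$.
\end{enumerate}
Then $\|w(t)\|_1\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
For $\e>0$, set
$$
\eta_\e(s)=|s|-\e\log\Big(1+\frac{|s|}\e\Big),\qquad \psi=\sgn(w)\log\Big(1+\frac{|w|}\e\Big).
$$
Then $\eta_\e\in\mathcal C^2(\R)$ and $0\le\eta_\e(s)\le|s|$. Moreover,
$$
\eta_\e'(s)=\frac s{\e+|s|},\qquad\eta_\e''(s)=\frac\e{(\e+|s|)^2},\qquad\nabla\psi=\frac{\nabla w}{\e+|w|}.
$$
Since $s^2\eta_\e''(s)\le\min(\e,|s|)$, Young's inequality gives
\begin{equation}\label{eq:point}
\eta_\e''(w)\,(bw-\nabla w)\cdot\nabla w\le\frac12|b|^2\min(\e,|w|)-\frac\e2|\nabla\psi|^2.
\end{equation}
Let $K=\T^N$ in case (a), and let $K$ be any bounded interval in case (b). We claim that for all $\e,T>0$,
\begin{equation}\label{eq:log}
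\frac1T\int_0^T\!\!\int_K|\nabla\psi|^2\le C\Big(1+\frac{\|w(0)\|_1}{\e T}\Big),
\end{equation}
where $C$ depends only on $\beta$ and $K$.

\medskip
\noindent\emph{First step. Proof of \eqref{eq:log} on the torus.}
By \eqref{eq:chain} with $\theta=1$ and by \eqref{eq:point},
$$
\frac d{dt}\int\eta_\e(w)+\frac\e2\int|\nabla\psi|^2\le\frac\e2\beta^2.
$$
Integrating over $[0,T]$ and using $0\le\eta_\e(w)\le|w|$ gives \eqref{eq:log}.

\medskip
\noindent\emph{Second step. Inequality \eqref{eq:log} implies decay.}
Suppose that $\|w(t)\|_1$ does not tend to zero. By monotonicity, there is $\ell>0$ with $\|w(t)\|_1\ge\ell$ for all $t$. Since $w(t)$ has zero mass, $\int_Qw_\pm\ge\ell/2$. In case (b), choose $K$ so large that $\int_{Q\setminus K}|w(t)|\le\ell/4$ for all $t$. In both cases, $\int_Kw_\pm\ge\ell/4$.

Let $\delta=\ell/(8|K|)$ and $E_\pm(t)=\{y\in K:\ \pm w(t,y)>\delta\}$. By the Cauchy--Schwarz inequality,
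$$
\frac\ell4\le\delta|K|+M|E_\pm(t)|^{1/2},\qquad\text{so}\qquad|E_\pm(t)|\ge\kappa:=\Big(\frac\ell{8M}\Big)^2.
$$
On $E_\pm(t)$ we have $\pm\psi\ge\log(1+\delta/\e)$. Whatever the mean $\bar\psi(t)$ of $\psi(t)$ over $K$, it follows that $|\psi-\bar\psi|\ge\log(1+\delta/\e)$ on one of these two sets. Poincar\'e's inequality then gives, for almost every $t$,
$$
\kappa\log^2\Big(1+\frac\delta\e\Big)\le\int_K|\psi-\bar\psi|^2\le C_K\int_K|\nabla\psi|^2.
$$
We average over $[0,T]$ and use \eqref{eq:log} with $\e=1/T$:
\begin{equation}\label{eq:contra}
\kappa\log^2(1+\delta T)\le C\big(1+\|w(0)\|_1\big).
\end{equation}
This is false for large $T$. Case (a), which is all that Theorem \ref{thm:per} requires, is proved.

\medskip
\noindent\emph{Third step. Proof of \eqref{eq:log} on the line.}
Take $\chi\in\mathcal C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ on $K$. For $0<\sigma<\e$, set
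$$
H(t)=\int_\R\Big[\chi^2\eta_\e(w)+(1-\chi^2)\eta_\sigma(w)\Big],\qquad\text{so that}\quad0\le H(t)\le\|w(t)\|_1.
$$
We apply \eqref{eq:chain} and \eqref{eq:point} to each of the two terms:
\begin{multline*}
H'\le\frac\e2\int\chi^2\big(\beta^2-|\p_y\psi|^2\big)+\frac{\beta^2}2\int\min(\sigma,|w|)\\
+2\int\chi\chi'\big(\eta_\e'(w)-\eta_\sigma'(w)\big)(bw-\p_yw).
\end{multline*}
The numbers $\eta_\e'(w)$ and $\eta_\sigma'(w)$ have the same sign, and $|\eta_\e'(w)|\le|\eta_\sigma'(w)|\le1$. They therefore differ by at most $1-|\eta_\e'(w)|=\e/(\e+|w|)$, and the last term is at most
$$
2\e\int\chi|\chi'|\big(\beta+|\p_y\psi|\big)\le\frac\e4\int\chi^2|\p_y\psi|^2+C\e.
$$
Consequently,
$$
\frac\e4\int_0^T\!\!\int_K|\p_y\psi|^2\le\|w(0)\|_1+C\e T+\frac{\beta^2}2\int_0^T\!\!\int_\R\min(\sigma,|w|).
$$
The last integral tends to zero with $\sigma$ by dominated convergence. This gives \eqref{eq:log}.
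\end{proof}

\section{Convergence in the periodic model}\label{sec:per}

\begin{proof}[Proof of Theorem \ref{thm:per}]
Let $u(t)=S_tu_0$ and $w=u-v$. Then $w$ solves \eqref{eq:lin} with
\begin{equation}\label{eq:b}
b=\frac{A(y,u)-A(y,v)}{u-v}\qquad(b=0\text{ where }u=v),
\end{equation}
and $|b|\le C(1+|u|^m+|v|^m)$ by \eqref{hyp:growth}. By Lemma \ref{lem:Lq}, $w(t)$ and $b(t)$ are bounded in $L^q$, uniformly in $t$, for every $q<\infty$. By conservation and contraction, $w(t)$ has zero mass and $\|w(t)\|_1$ is non-increasing.

Lemma \ref{lem:decay}(a) now gives $\|w(t)\|_1\to0$. By interpolation, $\|w(t)\|_q\to0$ for every $q<\infty$. Finally, fix $r\in(N,\infty)$ and apply \eqref{eq:duhamel} with $\tau=1$ and $F=bw$:
\begin{equation}\label{eq:end}
\|w(t+1)\|_\infty\le C\|w(t)\|_1+C\sup_{s\ge t}\|b(s)\|_{2r}\|w(s)\|_{2r}.
\end{equation}
The right-hand side tends to zero as $t\to\infty$.
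\end{proof}

\begin{rem}
The same estimates give an exponential rate, with no further regularity of $A$. By the theorem, $u$ is bounded on $[0,\infty)\times\T^N$, and hence so is $b$. Fix $t_0$ with $w(t_0)\neq0$, and set $z(t)=w(t_0+t)/\|w(t_0)\|_1$ and $Y=\|z\|_2^2$. By \eqref{eq:chain}, $Y'+\|\nabla z\|_2^2\le CY$. By Jensen's inequality and \eqref{eq:GN} with $q=2$, we have $Y^{1+1/N}\le C(\|\nabla z\|_2^2+Y)$. Thus $Y'\le CY-cY^{1+1/N}$, and $Y\le M^2$ for $t\ge1$, with $M$ independent of $t_0$.

The derivation of \eqref{eq:contra} uses the lower bound $\ell$ only on $[0,T]$. Applied to $z(1+\cdot)$ with $\ell=1/2$, it provides $T_0$, independent of $t_0$, such that $\|w(t_0+T_0)\|_1\le\frac12\|w(t_0)\|_1$. So $\|w(t)\|_1$ decays exponentially. By interpolation and \eqref{eq:end}, so does $\|w(t)\|_\infty$.
\end{rem}

\section{Stability of standing shocks}\label{sec:shock}

This section contains the proof of Theorem \ref{thm:shock}.

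\medskip
\noindent\emph{First step. The translates of $U$.}
A bounded stationary solution $W$ on $\R$ is of class $\mathcal C^1$ and satisfies
\begin{equation}\label{eq:ode}
W'=A(y,W)-\alpha,
\end{equation}
where the constant $\alpha$ equals $\int_k^{k+1}A(y,W)\,dy-W(k+1)+W(k)$ for every $k\in\Z$. Letting $k\to\pm\infty$, we see that $U$ has the same constant $\alpha$ as $v_l$ and $v_r$. By periodicity, the integer translates of $U$ solve \eqref{eq:ode} with this $\alpha$ too, and they connect $v_l$ to $v_r$.

Distinct solutions of \eqref{eq:ode} never meet, so $U(\cdot+1)-U$ does not change sign. Moreover, as $k\to\infty$,
$$
\int_{-k}^k\big(U(\cdot+1)-U\big)=\int_k^{k+1}U-\int_{-k}^{-k+1}U\longrightarrow p_r-p_l.
$$
Set $U_k=U(\cdot+k\,\sgn(p_r-p_l))$ for $k\in\Z$. We have shown that
$$
U_k<U_{k+1},\qquad\int_\R(U_{k+1}-U_k)=|p_r-p_l|,
$$
and $U_k\to v_\pm$ pointwise as $k\to\pm\infty$.

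\medskip
\noindent\emph{Second step. Choice of $V$.}
Since $\int(u_0-U_k)=\int(u_0-U)-k|p_r-p_l|$, there is $k\in\Z$ such that
$$
\int(u_0-U_{k+1})\le0\le\int(u_0-U_k).
$$
For $\xi\in[U_k(0),U_{k+1}(0)]$, let $V_\xi$ solve \eqref{eq:ode} with $V_\xi(0)=\xi$. It stays between $U_k$ and $U_{k+1}$, so it is global and connects $v_l$ to $v_r$. By continuous dependence on $\xi$ and dominated convergence, the function $\xi\mapsto\int(u_0-V_\xi)$ is continuous. It therefore vanishes at some $\xi$, and we set $V=V_\xi$.

\medskip
\noindent\emph{Third step. Conclusion.}
Let $u(t)=S_tu_0$ and $w=u-V$. By comparison, $v_-\le u\le v_+$. Hence $w$ is bounded, and it solves \eqref{eq:lin} with a bounded drift $b$, given by \eqref{eq:b} with $V$ in place of $v$. By conservation and contraction, $w(t)\in L^1_0(\R)$ and $\|w(t)\|_1$ is non-increasing. In particular, $\|w(t)\|_2$ is bounded.

It remains to control the tails. For $j>|k|$ we have $U_{-j}\le V\le U_j$, so
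$$
|w|\le(U_j-U_{-j})+(u-U_j)_++(U_{-j}-u)_+.
$$
The first term is integrable and independent of $t$. We apply contraction to the other two and obtain
$$
\limsup_{R\to\infty}\ \sup_{t\ge0}\int_{|y|>R}|w(t)|\le\|(u_0-U_j)_+\|_1+\|(U_{-j}-u_0)_+\|_1.
$$
Both integrands on the right are at most $|u_0-U|\in L^1(\R)$. They tend to zero almost everywhere as $j\to\infty$, because $v_-\le u_0\le v_+$. The left-hand side is therefore zero, and Lemma \ref{lem:decay}(b) gives $\|S_tu_0-V\|_1\to0$. \qed

\end{document}
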